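\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\renewcommand{\phi}{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{df}[theorem]{Definition}
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\proof}{{\noindent \rm\bf Proof. }}
\newcommand{\qed}{{$\diamond$ \bigskip}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\title{\bf
Free points, \\
tensor squares in characteristic 2, \\
and the strengthened Saxl conjecture
}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In characteristic 2, the Specht module of $S_n$ labelled by a staircase is simple and projective. The strengthened Saxl conjecture of Bessenrodt, Bowman and Sutton asserts that every projective indecomposable module is a direct summand of its tensor square. This implies Saxl's conjecture, and it is not settled by the recent proof of the latter. We prove the strengthened conjecture for almost all modules, with a power saving: there is $\delta>0$ such that for large triangular~$n$, all but at most $N^{1-\delta}$ of the $N$ projective indecomposable modules occur, each with multiplicity at least $(n!)^\delta$. We also prove it for all blocks of weight at most $\delta n$. The main new tool is a quotient of a submodule of the tensor square that is induced from a subgroup fixing a positive proportion of the points. The conjecture for all modules remains open.
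\end{abstract}

\section{Introduction}

Let $\rho_k=(k,k-1,\ldots,1)$ and $n=k(k+1)/2$. Motivated by the work of Heide, Saxl, Tiep and Zalesskii on Steinberg squares \cite{HSTZ}, Saxl conjectured that the Kronecker coefficient $g(\rho_k,\rho_k,\la)$ is positive for every partition $\la$ of~$n$. Families of constituents were found by Pak, Panova and Vallejo \cite{PPV}, Ikenmeyer \cite{I} and Bessenrodt \cite{B}, and Luo and Sellke \cite{LS} obtained almost all of them. In 2026 the conjecture was proved by OpenAI \cite{OAI}; see Slonim \cite{Sl} for an exposition.

The analogy with the Steinberg module is closest over a field $\F$ of characteristic~2. Here the Specht module $\St_k$ labelled by $\rho_k$ is simple and projective. The simple $\F S_n$-modules $D^\mu$ are labelled by the set $D(n)$ of partitions of $n$ into distinct parts, and writing $P^\mu$ for their projective covers we have
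$$
\St_k\otimes \St_k \cong \bigoplus_{\mu\in D(n)} (P^\mu)^{\oplus a_\mu},
\qquad a_\mu=\dim\Hom_{S_n}(\St_k\otimes\St_k,D^\mu)\:.
$$
Bessenrodt, Bowman and Sutton \cite{BBS} proposed the following.
\smallskip

{\bf Strengthened Saxl Conjecture } For all $k$ and all $\mu\in D(n)$ we have $a_\mu>0$.
\medskip

With $d_{\la\mu}$ denoting the 2-decomposition numbers, we have $g(\rho_k,\rho_k,\la)=\sum_\mu d_{\la\mu}a_\mu$. So this conjecture implies that of Saxl. It holds when $D^\mu$ is itself a Specht module \cite{BBS}, and to our knowledge it has been established only for special families. The argument in \cite{OAI} splits off one or two rows of the staircase at a time and then uses complete reducibility. In characteristic~2 this is not available. Moreover, $D^\mu$ need not have a non-zero vector fixed by $S_3$, and its character and dimension are unknown in general.

We prove the conjecture for almost all $\mu$.

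\begin{theorem}\label{thm:almostall}
There is a constant $\delta>0$ such that for all sufficiently large $k$, the inequality
$$a_\mu\ge (n!)^{\delta}$$
holds for all but at most $|D(n)|^{1-\delta}$ of the partitions $\mu\in D(n)$.
\end{theorem}

This is a consequence of an explicit criterion on the shape of $\mu$.

\begin{theorem}\label{thm:main}
There is a constant $c_0>0$ with the following property. Let $n=k(k+1)/2$, let $\mu\in D(n)$ have $\ell$ parts, and set $t=\lceil \ell^{2/3}\rceil$. If
$$\mu_1+\cdots+\mu_t\le c_0\,\ell^2\:,$$
then $P^\mu$ is a direct summand of $\St_k\otimes\St_k$, with multiplicity $a_\mu\ge \ell^{\,c_0\ell^2}$.
\end{theorem}

The criterion also gives the conjecture for entire blocks, namely for all those whose weight is at most a small constant times~$n$ (Corollary~\ref{cor:blocks}). It does not cover partitions with few parts, or with too many boxes in the first $t$ rows, and we do not prove the conjecture in full.
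\smallskip

The proof needs no information on Brauer characters or decomposition numbers beyond triangularity. We construct an element $z\in\F S_n$ with $a_\mu\ge\dim zD^\mu$, as a product of factors acting on disjoint sets of points. Each factor acts non-trivially on a small staircase module, and so it acts non-trivially on any submodule of a restriction of $D^\mu$ that still involves enough points. The difficulty is that the last factors would meet too few points. We overcome it by arranging that a positive proportion of the points is not moved by $z$ at all.

The paper is organized as follows. In Section~2 we fix notation and locate staircase modules in restrictions of simple modules. In Section~3 we recall the cutting of the staircase into bands, which is due to \cite{OAI} and builds on an arrangement of two polytabloids from \cite{I}, and we then treat wide bands in characteristic~2. Section~4 contains the central construction, that of the free points. Theorems~\ref{thm:almostall} and~\ref{thm:main} are proved in Section~5. In the final Section~6 we discuss the modules that remain, using the critical classes of~\cite{B}.

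\section{Preliminaries}

Throughout, $\F$ is a field of characteristic 2, $\N=\{1,2,\ldots\}$ and $[j]=\{1,\ldots,j\}$. We set
$$T_j=j(j+1)/2\:,\qquad \Delta_j=\{(x,y)\in\N^2\mid x+y\le j+1\}\:.$$
For a partition $\la$, we write $l(\la)$ for the number of its parts and $\sigma_j(\la)=\la_1+\cdots+\la_j$. The symmetric group on a finite set $\La$ is denoted by $S_\La$; for $\La'\subseteq\La$ we regard $S_{\La'}$ as a subgroup of $S_\La$.

Let $r:\La\to\N$ be a map. We call $a:\La\to\N$ {\em $r$-admissible} if it maps each fibre $R$ of $r$ bijectively onto $[|R|]$. Let $e(r)$ be the sum of all $r$-admissible maps, in the permutation module over $\F$ whose basis is the set of maps $\La\to\N$. Identifying $a$ with the tabloid with rows $a^{-1}(1),a^{-1}(2),\ldots$, we see that $e(r)$ is the polytabloid of a tableau whose columns are the fibres of~$r$. It generates the corresponding Specht module~$S^\la$.

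We use the following standard facts (see \cite{J,JK}). For $\mu\in D(n)$, the Specht module $S^\mu$ has the absolutely simple quotient $D^\mu$. If $D^\mu$ is a composition factor of $S^\la$, then $\mu$ dominates $\la$, i.e., $\sigma_j(\mu)\ge\sigma_j(\la)$ for all~$j$. As $\rho_j$ is a 2-core, $\St_j=S^{\rho_j}$ is simple, projective and self-dual. All its hook lengths are less than $2j$, so the hook formula gives
\begin{equation}\label{eq:dim}
\dim\St_j\ge \frac{T_j!}{(2j)^{T_j}}\ge \Bigl(\frac{j}{11}\Bigr)^{T_j}.
\end{equation}

\begin{lm}\label{lm:stair}
Let $\mu\in D(n)$ and $j\in\N$.
\begin{enumerate}
\item[{(1)}]
If $l(\mu)\ge j$, then the restriction of $D^\mu$ to $S_{T_j}$ has a submodule isomorphic to $\St_j$.
\item[{(2)}]
Let $\La\subseteq[n]$ with $|\La|>\sigma_j(\mu)$, and let $N$ be a non-zero $S_\La$-submodule of $D^\mu$. Then $|\La|\ge T_j$, and for every $\La'\subseteq\La$ of size $T_j$, the restriction of $N$ to $S_{\La'}$ has a submodule isomorphic to $\St_j$.
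\end{enumerate}
\end{lm}

\proof
(1) As $\mu$ has distinct parts, it has columns of each of the lengths $1,\ldots,j$. Take a polytabloid $e(r)\in S^\mu$, and let $\La'$ be the union of $j$ fibres of $r$ of these sizes. Then $e(r)$ is the tensor product of $e(r|_{\La'})$ with the polytabloid on the other points, so under $S_{\La'}$ it generates a copy of the simple module $\St_j$. Since $e(r)$ generates $S^\mu$, its image in $D^\mu$ is non-zero. Thus this copy embeds in~$D^\mu$.

(2) Let $D^\nu$ be a simple $S_\La$-submodule of $N$. By Frobenius reciprocity, $D^\mu$ is a composition factor of $S^\nu{\uparrow}^{S_n}$. By the branching rule it is a composition factor of some $S^\la$ with $\la\supseteq\nu$. Hence $\sigma_j(\nu)\le\sigma_j(\la)\le\sigma_j(\mu)<|\nu|$, so $l(\nu)>j$. Now apply (1) to $\nu$; all the subgroups $S_{\La'}$ are conjugate in~$S_\La$.
\qed

\begin{df}
An element $z\in\F S_\La$ is {\em $j$-visible} if $|\La|\le T_j$ and $z\,\St_j\ne0$.
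\end{df}

Here $\La$ is identified with a subset of $[T_j]$; the choice of identification is irrelevant. Lemma~\ref{lm:stair} immediately gives:

\begin{cor}\label{cor:visible}
Let $\mu\in D(n)$, let $B\subseteq\La\subseteq[n]$, and let $z\in\F S_B$ be $j$-visible.
\begin{enumerate}
\item[{(1)}] If $j\le l(\mu)$, then $zD^\mu\neq0$.
\item[{(2)}] If $|\La|>\sigma_j(\mu)$ and $N$ is a non-zero $S_\La$-submodule of $D^\mu$, then $zN$ is a non-zero $S_{\La\setminus B}$-submodule of $D^\mu$.
\end{enumerate}
\end{cor}

\section{Colourings and bands}

A {\em configuration} is a finite set $\La$ together with a map $(r,c):\La\to\N^2$, which gives the {\em position} of each point. Different points may have the same position. We speak of an {\em $m$-configuration} if $r+c\le m+1$ on $\La$ and
$$|r^{-1}(i)|=|c^{-1}(i)|=m+1-i\qquad\text{for all } i\in[m]\:.$$
A {\em colouring} is a map $\kappa=(a,b):\La\to\N^2$, and its values are called {\em colours}. It is {\em admissible} if $a$ is $r$-admissible and $b$ is $c$-admissible. Let $\cM(\La)$ be the permutation module of $S_\La$ with the colourings as a basis. The sum of the admissible colourings is
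$$u(\La)=e(r)\otimes e(c)\in\cM(\La)\:,$$
and we define
$$\cI(\La)=\{\psi(u(\La))\mid\psi\in\Hom_{S_\La}(\cM(\La),\F S_\La)\}\:.$$

\begin{lm}\label{lm:criterion}
Let $\La$ be a $k$-configuration, identified with $[n]$, and let $z\in\cI(\La)$. Then $a_\mu\ge\dim zD^\mu$ for all $\mu\in D(n)$.
\end{lm}

\proof
The vector $u=u(\La)$ lies in $\St_k\otimes\St_k\subseteq\cM(\La)$. Let $z=\psi(u)$. For each $d\in D^\mu$, the map $x\mapsto\psi(x)d$ restricts to a homomorphism $\St_k\otimes\St_k\to D^\mu$ with value $zd$ at $u$.
\qed

For $1\le s<m$, the {\em band} $B(m,s)$ is the set $\Delta_m\setminus\Delta_{m-s}$, each point being its own position. The next lemma is the band cut of \cite{OAI} (see \cite[Lemma 4.2]{Sl}), where the inner configuration is $\Delta_{m-s}$. We need an arbitrary inner configuration, and the same argument applies.

\begin{lm}\label{lm:cut}
Let $\La'$ be an $(m-s)$-configuration and $B=B(m,s)$. Then the disjoint union $\La=\La'\sqcup B$ is an $m$-configuration, and $z'z''\in\cI(\La)$ for all $z'\in\cI(\La')$ and $z''\in\cI(B)$.
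\end{lm}

\proof
The first claim is clear. Let $\mathcal N$ be the span of those colourings of $\La$ in which exactly $|\La'|$ points have $a,b>s$ and all other points have $a,b\le s$. Discarding all other colourings defines an $S_\La$-projection $\cM(\La)\to\mathcal N$. Let $\cM_s(B)$ be the span of the colourings of $B$ with values in $[s]^2$. Adding $(s,s)$ to the colours on $\La'$ identifies $\mathcal N$ with the module induced from the $(S_{\La'}\times S_B)$-module $\cM(\La')\otimes\cM_s(B)$.

Take an admissible colouring in $\mathcal N$, and let $Z$ be the set of points with $a,b>s$. By admissibility, $Z$ meets each of $r^{-1}(i)$ and $c^{-1}(i)$ in $\max(m-s+1-i,0)$ points, as does $\La'$. So the function $r+c$ has the same sum over $Z$ as over $\La'$. But $|Z|=|\La'|$, and $r+c$ is strictly smaller at every point of $\La'$ than at every point of $B$. Hence $Z=\La'$.

Thus $u(\La)$ projects to $1\otimes\bigl(u(\La')\otimes u(B)\bigr)$. If $z'=\psi'(u(\La'))$ and $z''=\psi''(u(B))$, then inducing $\psi'\otimes\psi''$ gives a homomorphism $\mathcal N\to\F S_\La$ that maps this vector to $z'z''$.
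\qed

All our visible elements will come from the following lemma.

\begin{lm}\label{lm:isolate}
Let $\cC$ be a finite set of colourings of $\La$, with sum $u$, and let $\kappa\in\cC$ use at most $\gamma$ colours. Suppose that $\La$ is partitioned into at most $\beta$ {\em blocks} such that
\begin{enumerate}
\item[{(i)}] $\kappa$ is injective on each block;
\item[{(ii)}] if $\kappa'\in\cC$ and $\kappa'(R)=\kappa(R)$ for every block $R$, then $\kappa'=\kappa$.
\end{enumerate}
Then there is $\psi\in\Hom_{S_\La}(\cM(\La),\F S_\La)$ such that $\psi(u)$ is $(\beta+\gamma)$-visible.
\end{lm}

\proof
Put $j=\beta+\gamma$, and number the blocks and the colours of $\kappa$. By (i), we may identify $\La$ with a subset of $\Delta_j$, sending a point in block number $x$ with colour number $y$ to $(x,y)$. Realize $\St_j$ as the module generated by $e=e(r_0)$, where $r_0:\Delta_j\to\N$ is the first coordinate.

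A colouring $\kappa'$ with values in $\kappa(\La)$ gives a map $\La\to[\gamma]$. Extend it to $\widetilde\kappa':\Delta_j\to\N$ by using the second coordinate outside $\La$, and let $\phi(\kappa')\in\St_j^*$ be the linear form that takes the coefficient of $\widetilde\kappa'$. On all other colourings let $\phi$ be zero. This defines an $S_\La$-homomorphism $\phi:\cM(\La)\to\St_j^*$. Now $\widetilde\kappa'$ is $r_0$-admissible if and only if $\kappa'(R)=\kappa(R)$ for every block $R$. By (ii) we obtain $\phi(u)(e)=1$, so $\phi(u)\ne0$.

The module $\St_j^*\cong\St_j$ is projective for $S_\La$, so $\phi$ factors through a free module. Thus $\phi(x)=\sum_i\psi_i(x)d_i$ for suitable homomorphisms $\psi_i:\cM(\La)\to\F S_\La$ and vectors $d_i\in\St_j^*$. One of the elements $\psi_i(u)$ therefore acts non-trivially on~$\St_j$.
\qed

To verify (ii) we use that each of the sums $\sum_\La ra$ and $\sum_\La cb$ has the same value for all admissible colourings. We also use the rearrangement inequality: if a multiset of numbers is to be distributed over distinct weights, then the weakly increasing distribution is the only one that maximizes the weighted sum, and the weakly decreasing one is the only one that minimizes it. Arguments of this kind are familiar from discrete tomography (cf.~\cite{V}).

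\begin{prop}\label{prop:band}
Let $m\ge4$ and $s=\lceil m^{1/3}\rceil$. Then $\cI(B(m,s))$ contains a $j$-visible element for some $j\le7m^{2/3}$.
\end{prop}

\proof
Define a colouring $\kappa=(a,b)$ of the band, with values in $[s]^2$, by
$$a=m+2-r-c\:,\qquad b\equiv r \pmod s\:.$$
Clearly $a$ is $r$-admissible. On a fibre of $c$, the values of $r$ are either $s$ consecutive integers or an initial segment of $[s]$, so $b$ is $c$-admissible.

Take the fibres of $\lceil r/s\rceil-a$ as blocks; there are at most $m/s+s$ of them. Within a block, the colour determines $r$, and $r$ determines the point. So $\kappa$ is injective on the block, and the points of the block have distinct values of $r$. Moreover, $a$ is a weakly increasing function of $r$ on the block.

Let $\kappa'=(a',b')$ be admissible, with the same set of colours as $\kappa$ on each block. Then $\sum ra'\le\sum ra$ on each block. Equality holds in total, so $a'=a$. Hence on the set of points of a block with a given value of $a$, the map $b'$ is a rearrangement of $b$. On such a set $\lceil r/s\rceil$ is constant, so $b$ increases strictly with $r$, while $c$ decreases strictly. Thus $\sum cb'\ge\sum cb$ on each such set. Again equality holds in total, so $b'=b$.

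Now apply Lemma~\ref{lm:isolate} to the set of all admissible colourings, noting that $m/s+s+s^2\le7m^{2/3}$.
\qed

\section{Free points}

The aim of this section is the following result.

\begin{theorem}\label{thm:free}
There are constants $0<\eps<1/2$ and $m^*$ such that for every $m\ge m^*$ there exist an $m$-configuration $\La$ and a subset $P\subset\La$ with $|P|\ge\eps m^2$, for which $\cI(\La)$ contains an $8m$-visible element of $\F S_{\La\setminus P}$.
\end{theorem}

We call the points of $P$ {\em free}. To construct them, we encode a point with position $(r,c)$ and colour $(a,b)$ by the quadruple
$$x=(x_1,x_2,x_3,x_4)=(r,\;m+2-c,\;b,\;a)\:.$$
Set $X=\Delta_m$ and $Y=\{(x_2,x_3)\in\N^2\mid x_3<x_2\le m+1\}$. A {\em matching} is a set $\Pi\subset\N^4$ such that $x\mapsto(x_1,x_4)$ and $x\mapsto(x_2,x_3)$ are bijections from $\Pi$ onto $X$ and $Y$, respectively. An $m$-configuration with an admissible colouring gives a matching with $x_1<x_2$ throughout. Conversely, any such matching is an $m$-configuration with an admissible colouring. The pair $(x_1,x_2)$ records the position, and the pair $(x_3,x_4)$ records the colour.

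\begin{df}
We say that $x\in\N^4$ is {\em compatible} with $p\in\N^4$ if each of the sets $\{i\mid x_i>p_i\}$ and $\{i\mid x_i<p_i\}$ is an initial or a final segment of $(1,2,3,4)$, possibly empty.
\end{df}

The next proof uses the equality case of the triangle inequality around a 4-cycle, which is known in physics as the CHSH inequality \cite{CHSH}.

\begin{lm}\label{lm:pin}
Let $\Pi$ and $\Pi'$ be matchings with the same multiset of pairs $(x_1,x_2)$ and the same multiset of pairs $(x_3,x_4)$. Let $p\in\Pi$, and assume that all elements of $\Pi$ are compatible with $p$. Then $p\in\Pi'$.
\end{lm}

\proof
For $v\in\{0,1\}^4$ put
$$f(v)=|v_1-v_2|+|v_2-v_3|+|v_3-v_4|-|v_1-v_4|\:.$$
Then $f(v)\ge0$, with equality if and only if $v$ is monotone. Let $v^+(x)$ and $v^-(x)$ be the indicator vectors of $\{i\mid x_i>p_i\}$ and $\{i\mid x_i<p_i\}$. Each of the four terms of $f(v^\pm(x))$ depends on only one of the pairs $(x_1,x_2)$, $(x_2,x_3)$, $(x_3,x_4)$, $(x_1,x_4)$. For each of these pairs, $\Pi$ and $\Pi'$ give the same multiset. Hence
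$$\sum_{x\in\Pi'}f(v^\pm(x))=\sum_{x\in\Pi}f(v^\pm(x))=0\:,$$
so all elements of $\Pi'$ are compatible with $p$. Take $x\in\Pi'$ with $(x_1,x_4)=(p_1,p_4)$. The monotone vectors $v^\pm(x)$ vanish at both ends, so they are zero, and $x=p$.
\qed

\begin{prop}\label{prop:matching}
There is a constant $0<\eps<1/2$ such that for all large $m$ there exist a matching $\Pi$ with $x_1<x_2$ throughout, and a subset $P\subset\Pi$ with $|P|\ge\eps m^2$, with the following properties.
\begin{enumerate}
\item[{(1)}] Every element of $\Pi$ is compatible with every $p\in P$.
\item[{(2)}] If $p\in P$ and $x\in\Pi\setminus\{p\}$, then $(x_1,x_2)\ne(p_1,p_2)$ and $(x_3,x_4)\ne(p_3,p_4)$.
\item[{(3)}] At most $6m$ different pairs $(x_3,x_4)$ occur on $\Pi\setminus P$.
\end{enumerate}
\end{prop}

\proof
Put $L=\lfloor m/2\rfloor$ and $h=m-L$. The {\em lower part} of $\Pi$ consists of the quadruples
$$(x_1,\;x_1+x_4,\;x_4,\;x_4)\qquad\text{with } (x_1,x_4)\in X,\ x_4\le h\:.$$
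It matches the points of $X$ with $x_4\le h$ to the points of $Y$ with $x_3\le h$. It remains to match
$$X'=\{(x_1,x_4)\in X\mid x_4>h\}\quad\text{to}\quad Y'=\{(x_2,x_3)\in Y\mid x_3>h\}\:.$$
However this is done, we have $x_1\le L\le h<x_2$.
\smallskip

{\em The set $P$.} Let $\theta>0$ be a small constant, to be fixed below, and put
$$K=\lfloor\theta L\rfloor\:,\qquad q=\bigl(\lfloor L/3\rfloor,\;h+\lfloor2L/3\rfloor,\;h+\lfloor L/3\rfloor,\;h+\lfloor L/3\rfloor\bigr)\:,$$
$$P=\{q+(i,\;2i+j,\;i+j,\;j)\mid 0\le i,j<K\}\:.$$
Any two of the coordinates of an element of $P$ determine it. In particular, for small $\theta$ and large $m$, the set $P$ matches a square $P_X\subset X'$ to a parallelogram $P_Y\subset Y'$.

Any two elements of $P$ are compatible. Indeed, their difference has the form $(i,2i+j,i+j,j)$. Its entries are all positive if $i,j>0$, and none is positive if $i,j\le0$. If $i>0\ge j$, its last three entries are decreasing, and if $j>0\ge i$, they are weakly increasing. So the positive entries always form an initial or a final segment. The same holds for the negative entries, by symmetry.

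If $x$ lies in the lower part and $p\in P$, then $x_3<p_3$, $x_4<p_4$ and $x_2-x_1\le h<p_2-p_1$. The last inequality gives $x_2-p_2<x_1-p_1$. Thus (1) and (2) hold for these~$x$.
\smallskip

{\em Four zones in $X'$.} We partition $X'\setminus P_X$ as follows.
\begin{itemize}
\item $X^{NW}$ consists of the points with $x_1<p_1$ and $x_4>p_4$ for all $p\in P$.
\item $X^{SE}$ consists of the points with $x_1>p_1$ and $x_4<p_4$ for all $p\in P$.
\item $X^{NE}$ consists of the points with $x_1\ge q_1$ and $x_4\ge q_4$.
\item $X^{SW}$ consists of all remaining points.
\end{itemize}
As $P_X$ is a square with lower left corner $(q_1,q_4)$, we have for every $p\in P$:
\begin{equation}\label{eq:X}
\begin{array}{ll}
x_1>p_1 \ \text{ or }\ x_4>p_4 & \text{on } X^{NE}\cup X^{NW}\cup X^{SE},\\[3pt]
x_1<p_1 \ \text{ or }\ x_4<p_4 & \text{on } X^{SW}\cup X^{NW}\cup X^{SE}.
\end{array}
\end{equation}

{\em Four zones in $Y'$.} Write a point of $Y'$ as $(q_2+2i+j,\,q_3+i+j)$, with unique integers
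$$i=(x_2-q_2)-(x_3-q_3)\:,\qquad j=2(x_3-q_3)-(x_2-q_2)\:.$$
It lies in $P_Y$ if and only if $0\le i,j<K$. We partition $Y'\setminus P_Y$ as follows.
\begin{itemize}
\item $Y^{NE}$ consists of the points with $x_2>p_2$ and $x_3>p_3$ for all $p\in P$.
\item $Y^{SW}$ consists of the points with $x_2<p_2$ and $x_3<p_3$ for all $p\in P$.
\item $Y^{NW}$ consists of the remaining points that have $i<0$ or $j\ge K$.
\item $Y^{SE}$ consists of all other points; they have $i\ge K$ or $j<0$.
\end{itemize}
Increasing $x_2$ or decreasing $x_3$ increases $i$ and decreases $j$. So for every $p\in P$:
\begin{equation}\label{eq:Y}
\begin{array}{ll}
x_2<p_2 \ \text{ or }\ x_3>p_3 & \text{on } Y^{NW},\\[3pt]
x_2>p_2 \ \text{ or }\ x_3<p_3 & \text{on } Y^{SE}.
\end{array}
\end{equation}

{\em The sizes of the zones.} Apart from $O(K+1)$ rows and columns, the zones are the four quadrants of $X'$ and of $Y'$ around $(q_1,q_4)$ and $(q_2,q_3)$, respectively. After translating and scaling by $1/L$, these become the quadrants of the triangle $\{x,y>0,\ x+y<1\}$ around $(\frac13,\frac13)$, and of the triangle $\{0<y<x<1\}$ around $(\frac23,\frac13)$. Hence, up to errors $O(KL+L)$ with absolute constants, the sizes of the zones are the following multiples of $L^2/18$:
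$$
\begin{array}{|c||c|c|c|c|}
\hline
 & NE & SW & NW & SE\\
\hline
X & 1&2&3&3\\
Y & 3&3&1&2\\
\hline
\end{array}
$$
We fix $\theta$ so small that, for all large $m$,
$$|X^{NE}|<|Y^{NE}|,\quad |X^{SW}|<|Y^{SW}|,\quad |Y^{NW}|<|X^{NW}|,\quad |Y^{SE}|<|X^{SE}|\:.$$
Then $|P|=K^2\ge\eps m^2$ for large $m$, with $\eps=\theta^2/5$.
\smallskip

{\em Completing the matching.} Pair $X^{NE}$ with a subset of $Y^{NE}$ of the same size, and likewise $X^{SW}$ with a subset of $Y^{SW}$, a subset of $X^{NW}$ with $Y^{NW}$, and a subset of $X^{SE}$ with $Y^{SE}$. Since $|X'|=|Y'|$, what is left of $X^{NW}\cup X^{SE}$ has the same size as what is left of $Y^{NE}\cup Y^{SW}$; this is our fifth pair of sets.

In each of the five pairs, list the first set by weakly increasing $x_4$ and the second by weakly increasing $x_3$, and match the two lists in order. This produces at most $2L\le m$ different pairs $(x_3,x_4)$. The lower part contributes at most $m$ further pairs, so (3) holds.

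Let $x$ be one of the new quadruples, and let $p\in P$. There are four cases.

If $(x_2,x_3)\in Y^{NE}$, then $(x_1,x_4)\notin X^{SW}$. By (\ref{eq:X}), the set $\{i\mid x_i>p_i\}$ contains $\{1,2,3\}$ or $\{2,3,4\}$, so $x$ is compatible with $p$. The case $(x_2,x_3)\in Y^{SW}$ is symmetric. In both cases $x_2\ne p_2$ and $x_3\ne p_3$, which gives~(2).

If $(x_2,x_3)\in Y^{NW}$, then $x_1<p_1$ and $x_4>p_4$, which gives (2). By (\ref{eq:Y}), $x_2>p_2$ implies $x_3>p_3$, and $x_3<p_3$ implies $x_2<p_2$. So $\{i\mid x_i>p_i\}$ is a final segment and $\{i\mid x_i<p_i\}$ is an initial segment. The case $(x_2,x_3)\in Y^{SE}$ is symmetric.
\qed

\noindent{\bf Proof of Theorem~\ref{thm:free}. }
Take $\Pi$ and $P$ as in Proposition~\ref{prop:matching}. Regard $\La=\Pi$ as an $m$-configuration with an admissible colouring $\kappa=(a,b)$, and put $\La_0=\La\setminus P$. Let $\cC$ be the set of admissible colourings with the same multiset of colours as $\kappa$.

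A colouring $\kappa'\in\cC$ defines a matching $\Pi'$, and $P\subseteq\Pi'$ by Lemma~\ref{lm:pin} and property~(1). By property~(2), each $p\in P$ is the only point of $\La$ in its position. Hence
\begin{equation}\label{eq:fixed}
\kappa'|_P=\kappa|_P\qquad\text{for all }\kappa'\in\cC\:.
\end{equation}
Let $\cC_0$ be the set of restrictions to $\La_0$ of the elements of $\cC$, and let $u_0$ be its sum.

Let $\mathcal N\subseteq\cM(\La)$ be the span of the $S_\La$-orbit of $\kappa$, and let $\mathcal N_0\subseteq\cM(\La_0)$ be the span of the $S_{\La_0}$-orbit of $\kappa|_{\La_0}$. By property (2), each colour on $P$ is used by $\kappa$ only once. Thus $\mathcal N$ is induced from the $S_{\La_0}$-module $\mathcal N_0$, where a colouring of $\La_0$ is extended by $\kappa|_P$. By (\ref{eq:fixed}), the projection $\cM(\La)\to\mathcal N$ maps $u(\La)$ to $1\otimes u_0$. Inducing homomorphisms, we conclude that
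$$\psi(u_0)\in\cI(\La)\qquad\text{for all }\psi\in\Hom_{S_{\La_0}}(\cM(\La_0),\F S_{\La_0})\:.$$

It remains to apply Lemma~\ref{lm:isolate} to $\cC_0$. By property~(3), $\kappa$ uses at most $6m$ colours on $\La_0$. As blocks we take the fibres of $a-r$ on $\La_0$; there are at most $2m$ of them. The map $(r,a)$ is injective on $\La$. So the points of a block have distinct values of $r$, and $a$ increases strictly with $r$; in particular $\kappa$ is injective on each block.

Suppose that $\kappa'=(a',b')\in\cC$ has the same set of colours as $\kappa$ on each block. Then $\sum ra'\le\sum ra$ on each block. The two sums agree on $P$ by (\ref{eq:fixed}), and they agree on $\La$ by admissibility, so $a'=a$. Within a block, a colour is determined by its first entry, and hence $\kappa'=\kappa$. So Lemma~\ref{lm:isolate} provides $\psi$ such that $\psi(u_0)$ is $8m$-visible.
\qed

\section{Projective summands and the strengthened Saxl conjecture}

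We now combine the free points with the bands.
\medskip

\noindent{\bf Proof of Theorem~\ref{thm:main}. }
Let $\eps$ and $m^*$ be as in Theorem~\ref{thm:free}. Since $\mu$ has distinct parts, we have $\ell\le k$ and $\sigma_t(\mu)\ge t\ell/2$. So the hypothesis implies $\ell^{1/3}\ge1/(2c_0)$. We fix $c_0\le\eps/1024$ so small that this forces $\ell\ge\max(16m^*,11^6)$.

Define $k_0=k$ and $k_{i+1}=k_i-\lceil k_i^{1/3}\rceil$, and stop at the first index $v$ with $k_v\le\ell/8$. Put $m=k_v$. As $k_{i+1}\ge k_i/2$ at each step, we have
$$\ell/16<m\le\ell/8\:.$$
Take the $m$-configuration, its set $P$ of free points and the $8m$-visible element $z_*$ given by Theorem~\ref{thm:free}. For $0\le i<v$, let $B_i=B(k_i,k_i-k_{i+1})$. By Proposition~\ref{prop:band} there is a $j_i$-visible element $z_i\in\cI(B_i)$ with $j_i\le7k_i^{2/3}$. Adding the bands $B_{v-1},\ldots,B_0$ in turn, Lemma~\ref{lm:cut} yields a $k$-configuration $\La$ with
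$$z=z_{v-1}\cdots z_1z_0\,z_*\in\cI(\La)\:;$$
the factors commute, as they act on disjoint sets. We identify $\La$ with $[n]$. By Lemma~\ref{lm:criterion}, $a_\mu\ge\dim zD^\mu$.

For $0\le i\le v$, set
$$\La_i=P\cup B_i\cup\cdots\cup B_{v-1}\:,\qquad N_i=z_{i-1}\cdots z_0\,z_*D^\mu\:.$$
Then $N_i$ is an $S_{\La_i}$-submodule of $D^\mu$. We claim that it is non-zero. For $i=0$ this follows from Corollary~\ref{cor:visible}(1), because $8m\le\ell$. Let $i<v$. We have
$$|\La_i|=T_{k_i}-T_m+|P|\ge\tfrac12(k_i^2-m^2)+\eps m^2\ge\eps k_i^2\:.$$
On the other hand, $\sigma_j(\mu)\le(1+j/t)\,\sigma_t(\mu)$ for all $j$, as the parts of $\mu$ decrease. Using $\ell<16k_i$, we get
$$\sigma_{j_i}(\mu)\le c_0\bigl(\ell^2+7k_i^{2/3}\ell^{4/3}\bigr)\le c_0\bigl(16^2+7\cdot16^{4/3}\bigr)k_i^2<540\,c_0k_i^2<\eps k_i^2\:.$$
So $N_i\ne0$ implies $N_{i+1}\ne0$, by Corollary~\ref{cor:visible}(2). This proves the claim. In particular, $zD^\mu=N_v$ is a non-zero $S_P$-submodule of $D^\mu$, and $a_\mu>0$.

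To bound the multiplicity, we show by induction on $|Q|$ that for $Q\subseteq[n]$, every non-zero $S_Q$-submodule $N$ of $D^\mu$ satisfies
$$\dim N\ge(t/11)^{|Q|-\sigma_t(\mu)}\:.$$
This is trivial if $|Q|\le\sigma_t(\mu)$, as $t\ge11$. Otherwise choose $Q'\subseteq Q$ of size $T_t$. By Lemma~\ref{lm:stair}(2), the $S_{Q\setminus Q'}$-module $N'=\Hom_{S_{Q'}}(\St_t,N)$ is non-zero. Evaluation at a non-zero vector of $\St_t$ embeds $N'$ in $D^\mu$, and $\dim N\ge\dim\St_t\cdot\dim N'$. The induction step now follows from~(\ref{eq:dim}).

Finally, $|P|\ge\eps\ell^2/256\ge4c_0\ell^2\ge4\sigma_t(\mu)$, and $t/11\ge\ell^{1/2}$. Hence
$$a_\mu\ge\dim N_v\ge(t/11)^{|P|/2}\ge\ell^{\,|P|/4}\ge\ell^{\,c_0\ell^2}\:,$$
as required.
\qed

\noindent{\bf Proof of Theorem~\ref{thm:almostall}. }
We use the classical estimate $\log|D(n)|=(\pi/\sqrt3+o(1))\sqrt n$ (see \cite[Chapter 6]{A}). Let $\ell$ and $t$ be as in Theorem~\ref{thm:main}.

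The number of $\mu\in D(n)$ with exactly $\ell$ parts is at most $\binom n\ell/\ell!\le(e^2n/\ell^2)^\ell$. This bound increases with $\ell$ for $\ell\le\sqrt n$. So for large $n$, at most $e^{\sqrt n}$ of the $\mu\in D(n)$ have $\ell\le\sqrt n/10$; note that $1<\pi/\sqrt3$.

Suppose that $\ell>\sqrt n/10$ and that $\mu$ violates the hypothesis of Theorem~\ref{thm:main}. Then its first $t\le2n^{1/3}$ parts have sum greater than $c_0n/100$. There are $e^{o(\sqrt n)}$ choices for these parts, and the other parts form a partition of some $n'\le(1-c_0/100)n$ into distinct parts. So the number of these $\mu$ is at most
$$\exp\Bigl(\bigl(\pi\sqrt{(1-c_0/100)/3}+o(1)\bigr)\sqrt n\Bigr)\:.$$
For all remaining $\mu$, Theorem~\ref{thm:main} gives $a_\mu\ge(\sqrt n/10)^{c_0n/100}$. The assertion follows for any sufficiently small $\delta>0$.
\qed

We record two families in which there are no exceptions.

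\begin{cor}\label{cor:blocks}
There is a constant $\delta>0$ such that for all sufficiently large $k$, we have $a_\mu>0$ in each of the following cases.
\begin{enumerate}
\item[{(1)}] $D^\mu$ lies in a 2-block of $S_n$ of weight at most $\delta n$.
\item[{(2)}] $\mu_1\le\delta n^{4/7}$.
\end{enumerate}
\end{cor}

\proof
(1) If the block has weight $w$, then $\mu$ contains its 2-core $\rho_j$, where $T_j=n-2w$. For $\delta\le c_0/4$ and large $k$ we obtain $\ell^2\ge j^2\ge n$, and
$$\sigma_t(\mu)\le tk+2w\le o(n)+c_0n/2\le c_0\ell^2\:.$$
(2) We have $\sigma_t(\mu)\le2\ell^{2/3}\mu_1$ and $\ell\ge n/\mu_1$. So the hypothesis of Theorem~\ref{thm:main} holds as soon as $2\mu_1^{7/3}\le c_0n^{4/3}$.
\qed

\section{Critical classes and the remaining modules}

Our construction needs staircase modules of growing size in the restrictions of $D^\mu$, so it says nothing when $\mu$ has a bounded number of parts. Some of these modules are accessible through the detecting classes of \cite{B}. The lower bound for Kronecker coefficients in \cite{PP} and \cite[Section 2]{B} carries over to Brauer characters, with the same proof.

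Let $h(\rho_k)=(2k-1,2k-5,\ldots)$ be the partition of the principal hook lengths of $\rho_k$, and let $\phi^\mu$ be the Brauer character of $D^\mu$.

\begin{prop}\label{prop:critical}
For $k\ge2$ and $\mu\in D(n)$ we have $a_\mu\ge|\phi^\mu(h(\rho_k))|$.
\end{prop}

\proof
The ordinary character $\chi$ labelled by $\rho_k$ restricts to $A_n$ as a sum $\chi_++\chi_-$ of two irreducible characters of 2-defect zero. Hence $\chi_+\phi^\mu$, extended by zero to the elements of even order, is an ordinary character of $A_n$. Let $m_\pm$ be the multiplicity of $\chi_\pm$ in it. As $\chi$ is induced from $\chi_+$, we have $m_++m_-=\langle\chi\phi^\mu,\chi\rangle=a_\mu$.

The characters $\chi_\pm$ are the only irreducible characters of $A_n$ that distinguish the two classes of cycle type $h(\rho_k)$, and their differences on these classes are opposite \cite[Section 2.5]{JK}. Comparing the values of $\chi_+\phi^\mu$ on the two classes gives $m_+-m_-=\phi^\mu(h(\rho_k))$.
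\qed

\begin{rem}{\rm
The reduction modulo 2 of a basic spin character is the Brauer character of a simple module labelled by a partition with two parts \cite{Be}. Its values are powers of 2 up to sign, so this module satisfies the conjecture by Proposition~\ref{prop:critical}. However, $\phi^\mu(h(\rho_k))$ can vanish, and the two criteria together do not cover all $\mu$. To complete the proof of the strengthened Saxl conjecture along these lines, one would need a replacement for Proposition~\ref{prop:band} that applies to simple modules labelled by partitions with few parts.
}\end{rem}

\begin{thebibliography}{CHSH}

\bibitem[A]{A}
G.~E. Andrews, The Theory of Partitions, Addison-Wesley, 1976.

\bibitem[Be]{Be}
D.~J. Benson, Spin modules for symmetric groups, J. London Math. Soc. (2) 38 (1988), 250--262.

\bibitem[B]{B}
C. Bessenrodt, Critical classes, Kronecker products of spin characters, and the Saxl conjecture, Algebr. Comb. 1 (2018), 353--369.

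\bibitem[BBS]{BBS}
C. Bessenrodt, C. Bowman, L. Sutton, Kronecker positivity and 2-modular representation theory, Trans. Amer. Math. Soc. Ser. B 8 (2021), 1024--1055.

\bibitem[CHSH]{CHSH}
J.~F. Clauser, M.~A. Horne, A. Shimony, R.~A. Holt, Proposed experiment to test local hidden-variable theories, Phys. Rev. Lett. 23 (1969), 880--884.

\bibitem[HSTZ]{HSTZ}
G. Heide, J. Saxl, P.~H. Tiep, A.~E. Zalesskii, Conjugacy action, induced representations and the Steinberg square for simple groups of Lie type, Proc. London Math. Soc. (3) 106 (2013), 908--930.

\bibitem[I]{I}
C. Ikenmeyer, The Saxl conjecture and the dominance order, Discrete Math. 338 (2015), 1970--1975.

\bibitem[J]{J}
G.~D. James, The Representation Theory of the Symmetric Groups, Lecture Notes in Math. 682, Springer, 1978.

\bibitem[JK]{JK}
G. James, A. Kerber, The Representation Theory of the Symmetric Group, Addison-Wesley, 1981.

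\bibitem[LS]{LS}
S. Luo, M. Sellke, The Saxl conjecture for fourth powers via the semigroup property, J. Algebraic Combin. 45 (2017), 33--80.

\bibitem[OAI]{OAI}
OpenAI, A cyclic polytabloid proof of Saxl's conjecture, preprint, 2026.

\bibitem[PP]{PP}
I. Pak, G. Panova, Bounds on certain classes of Kronecker and $q$-binomial coefficients, J. Combin. Theory Ser. A 147 (2017), 1--17.

\bibitem[PPV]{PPV}
I. Pak, G. Panova, E. Vallejo, Kronecker products, characters, partitions, and the tensor square conjectures, Adv. Math. 288 (2016), 702--731.

\bibitem[Sl]{Sl}
Z. Slonim, The Saxl conjecture, arXiv:2612.02906.

\bibitem[V]{V}
E. Vallejo, Stability of Kronecker coefficients via discrete tomography, arXiv:1408.6219.

\end{thebibliography}

\end{document}
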